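\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qtr}{\mathbb{Q}_{tr}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\I}{\mathbf{1}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\reg}{\mathcal{O}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tens}{\otimes}
\newcommand{\isom}{\cong}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Pencils of divisors and motives of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
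\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Mazza and Guletski\u{\i}
that the motive of any curve is Kimura-finite. The ground field is
arbitrary, and the curve may be singular, reducible or non-proper. The
vanishing of symmetric powers comes from one straight-line homotopy,
supplied by Riemann--Roch. Kimura's theorem for smooth projective curves
is not assumed, and no Jacobian is used.
\end{abstract}

A motive is Kimura-finite if it is the sum of two pieces, one killed by
an exterior power and the other by a symmetric power. The notion is due
to Kimura and O'Sullivan. Kimura proved in \cite{kimura} that the Chow
motive of a smooth projective curve has this property, by viewing the
symmetric powers of the curve as projective bundles over its Jacobian.

Mazza (\cite[5.8]{mazza}) extended the result to all curves, in
Voevodsky's triangulated category; Guletski\u{\i} (\cite{gul}) did so
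independently for integral curves in characteristic zero. Both start from
Kimura's theorem, carry it over from Chow motives, and propagate it along
triangles by means of a filtration on tensor powers. Ancona,
Enright-Ward and Huber (\cite[\S 5.1]{aeh}) gave another proof, based on
the motives of semiabelian varieties and the theory of $1$-motives.

Here we start from affine curves, where the statement can be seen
directly. On a smooth affine curve, all effective divisors of a given
large degree can be moved simultaneously, along pencils, until they
contain the base point. This kills the corresponding symmetric power of
the reduced motive. The odd part of a projective curve is the reduced
motive of the same curve with one point removed, and singularities only
divide by an Artin motive. Apart from the construction of Voevodsky's
category, we use the Riemann--Roch theorem and the fact that the
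symmetric powers of a curve classify divisors. We do not need Chow
motives, the projective bundle formula, the Gysin triangle, or
Voevodsky's theorems on homotopy invariant sheaves.

The first section fixes notation and records three formal lemmas. The
second treats smooth curves, and the third concludes with the theorem
(\ref{main}).

\section{Definitions and formal properties}

Let $k$ be any field. A \textbf{curve} is a separated $k$-scheme of
finite type and of dimension at most one.

We follow the conventions of \cite{notes}. For $X$ separated of finite
type, $\Qtr(X)$ is the Nisnevich sheaf with transfers whose sections over
a smooth connected $T$ have as a $\Q$-basis the \textbf{elementary
correspondences}: the integral closed $W\subseteq T\times X$ which are
finite and surjective over $T$. We put $\I=\Qtr(\Spec k)$. A morphism $f$
induces a map $f_*$ of these sheaves. If $f$ is a finite flat morphism of
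degree $d$ between smooth schemes, its transposed graph gives a map $f^*$
with $f_*f^*=d$.

The category $\DM=\DM^{eff,-}_{Nis}(k,\Q)$ is the quotient of the derived
category $\mathbf{D}^-$ of Nisnevich sheaves of $\Q$-modules with
transfers by the smallest thick subcategory which is closed under direct
sums and contains the cones of the maps
$\Qtr(Y\times\A^1)\to\Qtr(Y)$, $Y$ smooth. The motive $M(X)$ is the class
of $\Qtr(X)$.

Let $\calP$ be the category of direct summands of the sheaves $\Qtr(Y)$
with $Y$ smooth. It is a pseudo-abelian tensor category, with
$\Qtr(Y)\tens\Qtr(Y')=\Qtr(Y\times Y')$. By the construction of the
tensor product (\cite[Lectures 8, 9 and 14]{notes}), the functor from
bounded complexes in $\calP$ to $\DM$ is symmetric monoidal.

\begin{dfn}
Let $\Sym^nM$ and $\Lambda^nM$ be the images of the symmetrizer and the
antisymmetrizer on $M^{\tens n}$. An object $M$ of $\DM$ is \textbf{odd}
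if some $\Sym^nM$ vanishes, \textbf{even} if some $\Lambda^nM$ vanishes,
and \textbf{Kimura-finite} if it is the sum of an even and an odd object.
Applied to a sheaf or a complex, these words always refer to its class in
$\DM$.
\end{dfn}

If $\Sym^nM=0$, all higher symmetric powers vanish, since $\Sym^{n+1}M$
is a summand of $M\tens\Sym^nM$. The formula
$\Sym^n(M\oplus N)=\bigoplus_i\Sym^iM\tens\Sym^{n-i}N$ then shows that
finite sums and direct summands of odd objects are odd. The same holds
for exterior powers and even objects.

An \textbf{Artin sheaf} is a direct summand of $\Qtr(Z)$ with $Z$ finite
\'etale over $k$.

\begin{lem}\label{artin}
Artin sheaves are even. The kernel and the image of a map of Artin
sheaves are direct summands of its source and target, respectively.
\end{lem}

\begin{proof}
Sending $\Qtr(Z)$ to the permutation module on $Z(k^{sep})$ gives a fully
faithful tensor functor from Artin sheaves to finite-dimensional Galois
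representations over $\Q$ with finite image. These are semisimple, and
their large exterior powers vanish.
\end{proof}

\begin{lem}\label{descent}
Let $K/k$ be finite separable and let $F$ be in $\calP$. If its base
change $F_K$ is odd (respectively, even), then so is $F$.
\end{lem}

\begin{proof}
For a sheaf with transfers $G$ over $K$, set $(RG)(T)=G(T_K)$. The
functor $R$ is exact, because a scheme finite over a henselian local
scheme is a disjoint union of henselian local schemes. It commutes with
direct sums, and it sends $\Qtr(Y)$ to the sheaf of $Y$ viewed over $k$.
Hence it induces a functor $\DM(K)\to\DM(k)$. Now $F$ is a summand of
$R(F_K)=F\tens\Qtr(\Spec K)$, so $F$ is zero in $\DM(k)$ whenever $F_K$
is zero in $\DM(K)$. Apply this to $\Sym^nF$ and $\Lambda^nF$, whose
formation commutes with base change.
\end{proof}

The next lemma is an easy special case of \cite[5.5]{mazza} and
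\cite[Theorem 1]{gul}.

\begin{lem}\label{cone}
If $A\to N$ is a map in $\calP$ with $A$ even and $N$ odd, then its cone
is odd.
\end{lem}

\begin{proof}
By the sign rule, the $n$-th symmetric power of the two-term complex
$[A\to N]$ is a bounded complex with terms
$\Lambda^iA\tens\Sym^{n-i}N$. For large $n$ every term is zero in $\DM$,
and hence so is the complex.
\end{proof}

\section{Smooth curves}

In this section all curves are smooth, geometrically connected and of
dimension one. If $U$ has a rational point $x$, we write $\tM(U)$ for the
kernel of $\Qtr(U)\to\I$, so that $\Qtr(U)=x_*\I\oplus\tM(U)$.

We recall the classical description of $U^{(n)}=U^n/\Sigma_n$ (see
\cite[XVII, 6.3]{sga} or \cite[9.3]{blr}). It is smooth, and it is affine
if $U$ is. Maps $T\to U^{(n)}$ correspond to effective Cartier divisors
in $T\times U$ which are finite and flat of degree $n$ over $T$. The
quotient map $\sigma_n:U^n\to U^{(n)}$ is finite flat and generically
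Galois with group $\Sigma_n$, so that
$\sigma_n^*\sigma_{n*}=\sum_{\gamma\in\Sigma_n}\gamma_*$. We write
$\iota:U^{(n-1)}\to U^{(n)}$ for the addition of $x$.

When $U$ is affine, let $\bar U$ be its normal projective completion and
let $D=\bar U-U$ be the reduced boundary divisor. Put
$g=\dim H^1(\bar U,\reg)$ and $d=\deg D>0$.

\begin{lem}\label{pencil}
Let $U$ be affine with a rational point $x$, and let $n\geq 2g+d$. There
is a morphism $h:\A^1\times U^{(n)}\to U^{(n)}$ such that $h_0$ is the
identity and $h_1$ factors through $\iota$.
\end{lem}

\begin{proof}
Put $T=U^{(n)}$. The universal divisor $E$ is finite over $T$, so it is
also a Cartier divisor in $T\times\bar U$, disjoint from $T\times D$. Let
$s_0$ be the canonical section of $\calL=\reg(E)$.

The fibres of $T\times\bar U\to T$ are integral Gorenstein curves of
arithmetic genus $g$ (smooth ones if $k$ is perfect). On each of them
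$\calL(-x-D)$ has degree $n-1-d>2g-2$, so its $H^1$ vanishes by
Riemann--Roch. As $T$ is affine, cohomology and base change gives
$H^1(T\times\bar U,\calL(-x-D))=0$. Thus every section of $\calL$ over
$T\times(x\sqcup D)$ extends, and there is a global section $s_1$ with
\[ s_1=0\ \text{ on }T\times x,\qquad s_1=s_0\ \text{ on }T\times D. \]
On $\A^1\times T\times\bar U$ consider the section
\[ s=(1-t)s_0+ts_1. \]
Along $D$ it equals $s_0$, so it has no zero there. In particular it is
nonzero on every fibre over $\A^1\times T$. Its zero scheme is therefore
finite and flat of degree $n$ over $\A^1\times T$, and it lies in
$\A^1\times T\times U$. Let $h$ be the map classifying this divisor. At
$t=0$ the divisor is $E$. At $t=1$ it is the sum of $T\times x$ and the
divisor of $s_1$ as a section of $\calL(-x)$, which is finite and flat of
degree $n-1$.
\end{proof}

\begin{rem}
The pencil is the one used by Suslin and Voevodsky to compare the
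singular homology of a curve with a relative Picard group (\cite[\S
3]{sv}; see also \cite[Lecture 7]{notes}). Here it is applied to the
universal divisor. Behind \ref{pencil} lies the classical fact that, for
large $n$, the fibres of the map from $U^{(n)}$ to the generalized
Jacobian are affine spaces (cf.\ \cite[Ch.~V]{serre}).
\end{rem}

\begin{prop}\label{affine}
If $U$ is affine with a rational point $x$, then $\tM(U)$ is odd. More
precisely, $\Sym^{2g+d}\tM(U)=0$ in $\DM$.
\end{prop}

\begin{proof}
Let $n=2g+d$, and let $\rho:\Qtr(U^n)\to\Sym^n\tM(U)$ be the projection
determined by $x$. It is a $\Sigma_n$-invariant split epimorphism, and it
vanishes on $\Qtr(U^{n-1}\times x)$. Set
\[ \bar\rho=\tfrac{1}{n!}\,\rho\,\sigma_n^*:
\Qtr(U^{(n)})\to\Sym^n\tM(U). \]
Invariance gives $\bar\rho\,\sigma_{n*}=\rho$. Hence
$\bar\rho\,\iota_*(\sigma_{n-1})_*=\rho\,(\id\times x)_*=0$, and since
$(\sigma_{n-1})_*$ is onto, $\bar\rho\,\iota_*=0$. In $\DM$ the two ends
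of the homotopy of \ref{pencil} agree, so
\[ \bar\rho=\bar\rho\,h_{0*}=\bar\rho\,h_{1*}=0. \]
Thus the split epimorphism $\rho$ is zero in $\DM$, and so is its target.
\end{proof}

\begin{exam}\label{line}
For $U=\Gm$ and $x=1$ we may take $n=2$. The homotopy moves the
polynomial $z^2+az+b$ linearly to $(z-1)(z-b)$, and
$\Sym^2\tM(\Gm)=0$. Mayer--Vietoris for the standard cover of $\Proj^1$
gives $\tM(\Proj^1)\isom\tM(\Gm)[1]$ in $\DM$. By the sign rule
$\Lambda^2\tM(\Proj^1)=0$, and we recover the fact that $M(\Proj^1)$ is
even.
\end{exam}

The projective case reduces to the affine one by a form of Nisnevich
excision.

\begin{lem}\label{projective}
Let $C$ be projective, and let $\pi:C\to\Proj^1$ have a simple pole at a
rational point $P$ (other poles are allowed). Suppose that $U=C-P$ has a
rational point. Then $\Ker\pi_*\isom\tM(U)$ in $\DM$. In particular,
$\Ker\pi_*$ is odd.
\end{lem}

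\begin{proof}
The map $\pi^*$ sends $\Qtr(\A^1)$ into $\Qtr(U)$. We claim that
\begin{equation}\label{excision}
\pi^*:\Qtr(\Proj^1)/\Qtr(\A^1)\longrightarrow\Qtr(C)/\Qtr(U)
\end{equation}
is an isomorphism of sheaves. Consider the stalks at the henselization
$T$ of a smooth scheme at a point. An elementary correspondence from $T$
is integral and finite over $T$, hence henselian local; call the image of
its closed point in the curve its centre. The two stalks have as bases
the $W\subseteq T\times\Proj^1$ centred at $\infty$ and the
$W'\subseteq T\times C$ centred at $P$.

For such a $W$, the cycle $\pi^*W$ is that of $W\times_{\Proj^1}C$, which
is a disjoint union of local schemes. Since $P$ is rational and $\pi$ is
\'etale at $P$, exactly one of these is centred at $P$, and it maps
isomorphically to $W$. Call it $W_P$; then (\ref{excision}) sends $W$ to
$W_P$. Conversely, if $W'$ is centred at $P$, its image $W$ is centred at
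$\infty$. Then $W'$ is a closed subscheme of $W_P\isom W$ which maps onto
$W$, so $W'=W_P$. Thus (\ref{excision}) is a bijection on bases, as
claimed.

Since $\pi_*\pi^*=\deg\pi$, the claim and the snake lemma give
\[ \Ker\pi_*\isom\Qtr(C)/\pi^*\Qtr(\Proj^1)
\isom\Qtr(U)/\pi^*\Qtr(\A^1). \]
In $\DM$ the last sheaf is the cone of a map
$\I\isom M(\A^1)\to M(U)=\I\oplus\tM(U)$ whose first component is
$\deg\pi$. This cone is $\tM(U)$, which is odd by \ref{affine}.
\end{proof}

\section{Application to arbitrary curves}

As in \cite{mazza} and \cite{gul}, we pass to the normalization. Its
effect can be read off from the definition of $\Qtr$.

\begin{lem}\label{normal}
For every curve $X$ there are a smooth curve $C$, a closed subscheme
$Z'\subseteq C$ finite \'etale over $k$, and an Artin subsheaf
$A\subseteq\Qtr(Z')$ such that $\Qtr(X)\isom\Qtr(C)/A$.
\end{lem}

\begin{proof}
A finite universal homeomorphism induces a bijection on elementary
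correspondences, up to nonzero multiplicities. It therefore does not
change $\Qtr$.

Suppose first that $k$ is perfect. We may assume that $X$ is reduced. Let
$\nu:C\to X$ be the normalization, $Z$ the singular locus and $Z'$ its
preimage, both with the reduced structure. Then:
\begin{itemize}
\item[$(*)$] $C$ is smooth, $\nu$ is finite, surjective and an
isomorphism over $X-Z$, and $Z$ and $Z'=\nu^{-1}(Z)_{red}$ are finite
\'etale over $k$.
\end{itemize}
An elementary correspondence in $T\times X$ which does not lie in
$T\times Z$ lifts uniquely, and birationally, to one in $T\times C$: take
the closure of its generic point. So $\nu_*$ identifies
$\Qtr(C)/\Qtr(Z')$ with $\Qtr(X)/\Qtr(Z)$. Moreover
$\Qtr(Z')\to\Qtr(Z)$ is onto, by transfer. Hence $\nu_*$ is onto, and its
kernel is $A=\Ker(\Qtr(Z')\to\Qtr(Z))$, an Artin sheaf by \ref{artin}.

Now let $k$ be imperfect of characteristic $p$. Over the perfect closure,
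the reduced subscheme of $X$ admits data $(*)$. This subscheme and these
data are defined over $k^{1/q}$ for some power $q$ of $p$. Identifying
$k^{1/q}$ with $k$ by the $q$-th power map, we obtain data $(*)$ for a
closed subscheme $X'$ of the Frobenius twist $X^{(q)}$ with the same
support. The inclusion $X'\to X^{(q)}$ and the relative Frobenius
$X\to X^{(q)}$ are finite universal homeomorphisms. Thus
$\Qtr(X)\isom\Qtr(X')$, and the previous argument applies to $X'$.
\end{proof}

\begin{thm}\label{main}
(Cf.\ \cite[5.8]{mazza}.) For every curve $X$ over a field $k$, the
motive $M(X)$ is Kimura-finite in $\DM$.
\end{thm}

\begin{proof}
Write $\Qtr(X)=\Qtr(C)/A$ with $A\subseteq\Qtr(Z')$ as in \ref{normal}.
We map $C$ to a union of points and lines. Let $C_i$ be the connected
components of $C$ and let $k_i$ be their fields of constants, which are
finite separable over $k$. Choose a closed point $P_i\in C_i$ with
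separable residue field, outside $Z'$ if $\dim C_i=1$.
\begin{itemize}
\item If $C_i$ is affine, let $\pi_i:C_i\to B_i=\Spec k_i$ be the
structure map.
\item Otherwise $C_i$ is projective of dimension one. By weak
approximation, choose a rational function
$\pi_i:C_i\to B_i=\Proj^1_{k_i}$ which vanishes on $Z'\cap C_i$ and has a
simple pole at $P_i$.
\end{itemize}
Let $\pi:C\to B$ be the disjoint union of these maps. Then $\pi_*$ has a
section, obtained from the transfer for $P_i\to B_i$ in the first case
and from $\pi_i^*$ in the second. So $N=\Ker\pi_*$ is in $\calP$.

We claim that $\Qtr(B)$ is even and $N$ is odd. By \ref{descent} we may
check this over a finite Galois extension $K$. Choose $K$ so that it
splits all the $P_i$, hence all the $k_i$, and so that every
one-dimensional component of $C_K$ has two rational points. Then $B_K$ is
a disjoint union of copies of $\Spec K$ and $\Proj^1_K$, whose motives
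are even by \ref{line}. The sheaf $N_K$ has one summand for each
component of $C_K$. This summand is zero for a point, odd by \ref{affine}
for an affine curve, and odd by \ref{projective} for a projective curve.
The claim follows.

It remains to divide by $A$, working again over $k$. Embed
$S=\coprod\Spec k_i$ in $B$, using the origin on each line. Then $S$ is a
retract of $B$, and $\pi$ maps $Z'$ into $S$. Apply \ref{artin} to
$\pi_*:A\to\Qtr(S)$. We find that $A\cap N$ is an Artin sheaf, and that
$\pi_*A$ is a direct summand of $\Qtr(S)$, hence of $\Qtr(B)$. Consider
the exact sequence
\[ 0\to N/(A\cap N)\to\Qtr(C)/A\to\Qtr(B)/\pi_*A\to0. \]
It splits, because both maps in $\Qtr(C)\to\Qtr(B)\to\Qtr(B)/\pi_*A$ have
sections. The right-hand term is a summand of $\Qtr(B)$, so it is even.
The left-hand term is quasi-isomorphic to the cone of $A\cap N\to N$, so
it is odd by \ref{artin} and \ref{cone}. The middle term represents
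$M(X)$.
\end{proof}

\begin{rem}
Let $X$ be smooth, projective and geometrically connected of genus $g$,
and take $C=X$, $Z'=\emptyset$. The proof gives
$M(X)=M(\Proj^1)\oplus N$, and it uses \ref{affine} with $d=1$. Hence
$\Sym^{2g+1}N=0$ in $\DM$, which is the bound of \cite{kimura}.
\end{rem}

\end{document}
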